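\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title[Heat flow on time-dependent manifolds: a short proof]{A short proof of effective existence for the heat flow on time-dependent manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Choi-Gao-Haslhofer-Sigal: on a time-dependent closed manifold the implicit Euler scheme converges to the heat flow, with estimates that involve nothing but an upper bound for the growth rate of the volume measure. The proof amounts to integrating one inequality and one identity in time. We also correct the constant in the energy estimate, which was stated too small by a factor $3/2$, and show that the convergence is strong.
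\end{abstract}
\maketitle

\section{Introduction}

The heat equation is one of the basic tools for studying a geometric flow. Near a singularity of the flow, however, the coefficients of the equation degenerate, and an estimate is useful only if its constants survive this degeneration.\\

In \cite{KS}, Kopfer-Sturm constructed the heat flow on a large class of time-dependent metric measure spaces, assuming two-sided bounds for the rate of change of both distances and measures. For a smooth family $(M,g_t)_{t\in[0,T]}$ of closed Riemannian manifolds, Choi-Gao-Haslhofer-Sigal \cite{CGHS} then found a construction whose estimates involve a single constant, namely a number $C_0$ for which the volume measures $dm_t=d\mathrm{vol}_{g_t}$ satisfy
\begin{equation}\label{assumption}
dm_{t_2}\leq e^{C_0(t_2-t_1)}dm_{t_1}\qquad\textrm{whenever } t_1\leq t_2.
\end{equation}
Along a Ricci flow this holds as soon as the initial scalar curvature is at least $-C_0$. The purpose of the present paper is to give a much shorter proof of their result.\\

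Let us recall their scheme. Fix $u_0\in L^2(M,g_0)$ and a step size $h=T/N$. Put $u^h(t)=u_0$ for $t\leq 0$, and for $t\in(0,T]$ let $u^h(t)\in H^1(M)$ minimize
\begin{equation}\label{functional}
w\mapsto\int_M\left(|\nabla w|_{g_t}^2+\frac1h\big(w-u^h(t-h)\big)^2\right)dm_t.
\end{equation}
We abbreviate $L^p(0,T;X)$ by $L^pX$. By a \emph{solution of the heat equation with initial condition $u_0$} we mean a function $u\in L^2H^1\cap C([0,T];L^2)$ with $u(0)=u_0$ and $\partial_tu=\Delta_{g_t}u$ in $L^2H^{-1}$. These are the properties established in \cite[Section 4]{CGHS}.

\begin{theorem}[{uniform estimates and effective existence, cf. \cite[Theorem 1.1]{CGHS}}]\label{thm_main}
Suppose that $(M,g_t)_{t\in[0,T]}$ is a smooth family of closed Riemannian manifolds satisfying \eqref{assumption}, and that $u_0\in L^2(M,g_0)$. Then
\begin{align}
\int_M u^h(t)^2\,dm_t&\leq e^{C_0t}\int_M u_0^2\,dm_0\qquad\textrm{for all } t\in[0,T],\label{est_L2}\\
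2\int_0^T e^{-C_0t}\int_M|\nabla u^h(t)|_{g_t}^2\,dm_t\,dt&\leq\int_M u_0^2\,dm_0.\label{est_grad}
\end{align}
In particular, if $C_0\geq 0$, then
\begin{equation}\label{est_sum}
\sup_{t\in[0,T]}\int_M u^h(t)^2\,dm_t+\int_0^T\!\!\int_M|\nabla u^h(t)|_{g_t}^2\,dm_t\,dt\leq\frac32\, e^{C_0T}\int_M u_0^2\,dm_0.
\end{equation}
The essential suprema and infima, finite or not, obey
\begin{equation}\label{est_max}
\sup u^h(t)\leq\sup u_0\quad\textrm{ and }\quad\inf u^h(t)\geq\inf u_0.
\end{equation}
Every sequence $h_i\to0$ has a subsequence along which $u^{h_i}$ converges, weakly in $L^2H^1$ and weak-$\ast$ in $L^\infty L^2$, to a solution of the heat equation with initial condition $u_0$.
\end{theorem}

Our statement departs from \cite[Theorem 1.1]{CGHS} in the estimate \eqref{est_sum}, which is printed there without the factor $3/2$. \emph{In that form it is false, and $3/2$ is the best possible constant.} Indeed, take a static metric, $C_0=0$, and an $L^2$-normalized eigenfunction $u_0$ with $-\Delta u_0=\lambda u_0$ and $\lambda>0$. Then $u^h(t)=(1+h\lambda)^{-k}u_0$ for $(k-1)h<t\leq kh$. As $h\to0$, the left hand side of \eqref{est_sum} tends to
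\begin{equation*}
1+\tfrac12\big(1-e^{-2\lambda T}\big),
\end{equation*}
whether or not $t=0$ is included in the supremum. This exceeds $1$, and it tends to $3/2$ as $\lambda\to\infty$. Evaluating at $t=0$ also shows that one cannot allow arbitrary negative $C_0$ in \eqref{est_sum}. The slip does not affect the point of \cite{CGHS}. The argument there bounds each of the two terms separately by $e^{C_0T}\int_Mu_0^2\,dm_0$ when $C_0\geq0$, and these bounds are contained in \eqref{est_L2} and \eqref{est_grad}.\\

The same method recovers the uniqueness and contraction statements of \cite[Corollary 1.2]{CGHS}, and improves the mode of convergence:

\begin{corollary}[uniqueness, strong convergence and contraction]\label{cor_main}
There is exactly one solution $u$ of the heat equation with initial condition $u_0$, and $u^h\to u$ strongly in $L^2H^1$ as $h\to0$. The scheme is linear, so the above estimates apply to differences. If $v$ is the solution with initial condition $v_0$, then for all $t\in[0,T]$
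\begin{equation}\label{est_contr}
\int_M(u(t)-v(t))^2\,dm_t\leq e^{C_0t}\int_M(u_0-v_0)^2\,dm_0.
\end{equation}
\end{corollary}

\bigskip

Our proof has two steps. In Section \ref{sec_discr}, we observe that the measures $e^{-C_0t}dm_t$ are nonincreasing. With respect to them the energy inequality for one step telescopes, so no discrete Gronwall argument or separate treatment of intermediate times is needed. In Section \ref{sec_limits}, we integrate the scheme itself in time, which gives the exact identity
\begin{equation}\label{key}
\frac1h\int_{t-h}^tu^h(s)\,ds=u_0+\int_0^t\Delta_{g_s}u^h(s)\,ds.
\end{equation}
This is the main simplification. The identity is linear in $u^h$, contains the initial condition, and involves no difference quotient of the volume measure. Hence a single weak limit yields the equation and the initial condition together, for all $L^2$ data. This replaces the uniform integrability estimate, Egorov's theorem, the second limit computation for the initial condition, and the truncation and double limit of \cite[Section 4]{CGHS}. We use no result from parabolic theory. Besides elementary facts on Hilbert and Sobolev spaces, we only need that the Laplacian of $g_0$ has an orthonormal basis of eigenfunctions.\\

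The individual ingredients are classical. The scheme, and the idea of testing it with $u^h(t)$ and applying \eqref{assumption}, are taken from \cite{CGHS}. Existence proofs by time discretization go back to Rothe \cite{Rothe}, and the Hilbert space framework is that of Lions \cite{Lions}. Working with a fixed reference measure or reference space is familiar from \cite{KS} and Alphonse-Elliott-Stinner \cite{AES}. Euler schemes are often put in integral form before taking weak limits, see e.g. Gy\"ongy-Millet \cite[Section 3.3]{GM}. Proposition \ref{prop_cont} is a case of the Lions-Magenes embedding \cite[Chapter 1]{LM}, and we include its proof by diagonalization. Corollary \ref{cor_main} follows the stability and consistency principle of Lax-Richtmyer \cite{LR}; see Arendt-Chalendar-Eymard \cite{ACE} for strong convergence of Euler schemes with a fixed inner product. Our contribution is to notice that the particular interpolation of \cite{CGHS} satisfies \eqref{key}, and that with it these ingredients suffice. As in \cite{CGHS}, smoothness of the family is used qualitatively in the limit, but never enters the stated estimates.

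\bigskip

\section{Time discretization}\label{sec_discr}

By smoothness and compactness, the $L^2$-norms and the $H^1$-norms of the metrics $g_t$ are uniformly equivalent, and we equip $L^2$ and $H^1$ with those of $g_0$. Let $H^{-1}$ be the dual of $H^1$, with pairing $(\cdot,\cdot)$, and embed $L^2$ into $H^{-1}$ by $(f,v)=\int_Mfv\,dm_0$. Write $dm_t=\rho_t\,dm_0$, where $\rho$ is smooth and positive. The Laplacian of $g_t$ extends to the bounded operator $\Delta_t:H^1\to H^{-1}$ given by
\begin{equation}\label{laplacian}
(\Delta_tw,\rho_tv)=-\int_M\la\nabla w,\nabla v\ra_{g_t}\,dm_t\qquad\textrm{for all } v\in H^1,
\end{equation}
which depends continuously on $t$ in the operator norm.\\

Set $w=u^h(t)$ and $f=u^h(t-h)$. The minimizer of \eqref{functional} is characterized by
\begin{equation}\label{EL}
\int_M(w-f)v\,dm_t+h\int_M\la\nabla w,\nabla v\ra_{g_t}\,dm_t=0\qquad\textrm{for all } v\in H^1.
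\end{equation}
By \eqref{laplacian}, this says that
\begin{equation}\label{scheme}
\frac{u^h(t)-u^h(t-h)}{h}=\Delta_tu^h(t)\qquad\textrm{in } H^{-1},\textrm{ for all } t\in(0,T].
\end{equation}
The Riesz representation theorem shows that $1-h\Delta_t:H^1\to H^{-1}$ is an isomorphism. Thus $u^h$ is well defined and linear in $u_0$. Since the inverse is continuous in $t$, the map $t\mapsto u^h(t)\in H^1$ is continuous on each interval $((k-1)h,kh]$, and hence measurable.

\begin{proposition}[estimates for the scheme]\label{prop_est}
The estimates \eqref{est_L2}, \eqref{est_grad} and \eqref{est_max} hold.
\end{proposition}

\begin{proof}
Let $d\mu_t=e^{-C_0t}dm_t$ for $t\geq0$, and $d\mu_t=dm_0$ for $t\leq0$. By \eqref{assumption}, these measures are nonincreasing in $t$. Put
\begin{equation}\label{def_ED}
E(t)=\int_Mu^h(t)^2\,d\mu_t,\qquad D(t)=\int_M|\nabla u^h(t)|_{g_t}^2\,d\mu_t.
\end{equation}
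Choosing $v=2e^{-C_0t}w$ in \eqref{EL}, and using $2(w-f)w\geq w^2-f^2$, we get
\begin{equation}\label{one_step}
E(t)+2hD(t)\leq\int_Mf^2\,d\mu_t\leq E(t-h)\qquad\textrm{for } t\in(0,T].
\end{equation}
Since $E$ is constant for $t\leq0$, iterating \eqref{one_step} gives $E(t)\leq E(0)$, which is \eqref{est_L2}. Integrating it instead gives
\begin{equation*}
2\int_0^TD\,dt\leq\frac1h\int_{-h}^0E\,dt-\frac1h\int_{T-h}^TE\,dt\leq E(0),
\end{equation*}
which is \eqref{est_grad}. Finally, if $f\leq S$ for a constant $S$, then choosing $v=(w-S)_+$ in \eqref{EL} gives
\begin{equation*}
\int_Mv^2\,dm_t\leq\int_M(w-f)v\,dm_t=-h\int_M|\nabla v|_{g_t}^2\,dm_t\leq0,
\end{equation*}
so $w\leq S$. Iterating this, for $u_0$ and for $-u_0$, proves \eqref{est_max}.
\end{proof}

\bigskip

\section{Passing to limits}\label{sec_limits}

By Proposition \ref{prop_est}, the functions $u^h$ are bounded in $L^2H^1$ and in $L^\infty L^2$. Hence any sequence $h_i\to0$ has a subsequence along which $u^{h_i}$ converges to some $u$, weakly in $L^2H^1$ and weak-$\ast$ in $L^\infty L^2$.

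\begin{proposition}[integral equation for the limit]\label{prop_eq}
For almost every $t\in[0,T]$ we have
\begin{equation}\label{integral_eq}
u(t)=u_0+\int_0^t\Delta_su(s)\,ds\qquad\textrm{in } H^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Integrate \eqref{scheme} over $(0,t)$. Since $u^h=u_0$ on $[-h,0]$, the result is \eqref{key}. Now let $h\to0$ along our subsequence. The map $w\mapsto\int_0^{\,\cdot}\Delta_sw(s)\,ds$ is linear and bounded from $L^2H^1$ to $L^2H^{-1}$, so the right hand side of \eqref{key} converges weakly to that of \eqref{integral_eq}. For the left hand side, take $\phi\in C_c^\infty(M\times(0,T))$, extended by zero. For small $h$, Fubini's theorem gives
\begin{equation*}
\int_0^T\left(\frac1h\int_{t-h}^tu^h(s)\,ds,\,\phi(t)\right)dt=\int_0^T\left(u^h(s),\,\frac1h\int_s^{s+h}\phi(t)\,dt\right)ds.
\end{equation*}
The averages of $\phi$ converge uniformly to $\phi$, so this tends to $\int_0^T(u,\phi)\,ds$. As such $\phi$ are dense in $L^2H^1$, the assertion follows.
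\end{proof}

We change $u$ on a null set of times so that \eqref{integral_eq} holds for every $t\in[0,T]$.

\begin{proposition}[continuity]\label{prop_cont}
The limit $u$ belongs to $C([0,T];L^2)$.
\end{proposition}

\begin{proof}
Let $(e_k)$ be an orthonormal basis of $L^2$ with $-\Delta_0e_k=\lambda_ke_k$, so that $\|w\|_{H^{\pm1}}^2=\sum_k(1+\lambda_k)^{\pm1}(w,e_k)^2$. By \eqref{integral_eq}, the coefficients $a_k(t)=(u(t),e_k)$ are absolutely continuous, with $a_k'=(\Delta_tu,e_k)$. Hence, by Cauchy-Schwarz,
\begin{align*}
\sum_k\sup_{t\in[0,T]}a_k(t)^2&\leq\sum_k\left(a_k(0)^2+2\int_0^T|a_ka_k'|\,dt\right)\\
&\leq\|u_0\|_{L^2}^2+2\|u\|_{L^2H^1}\|\Delta_tu\|_{L^2H^{-1}}<\infty.
\end{align*}
Thus the series $u(t)=\sum_ka_k(t)e_k$ converges in $L^2$, uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The estimates were proved in Proposition \ref{prop_est}, and \eqref{est_sum} follows by adding the bounds from \eqref{est_L2} and \eqref{est_grad}. The limit $u$ lies in $L^2H^1\cap C([0,T];L^2)$ by Proposition \ref{prop_cont}, and \eqref{integral_eq} says precisely that $u(0)=u_0$ and $\partial_tu=\Delta_{g_t}u$ in $L^2H^{-1}$.
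\end{proof}

To compare with \cite[Proposition 4.1]{CGHS}, define $R$ by $\partial_t\rho=-R\rho$, and pair the equation with $\rho\phi$ for $\phi\in C_c^1(M\times(0,T))$. Integration by parts in time and \eqref{laplacian} give the weak formulation used there,
\begin{equation*}
\int_0^T\!\!\int_Mu\,(\partial_t\phi-R\phi)\,dm_t\,dt=\int_0^T\!\!\int_M\la\nabla u,\nabla\phi\ra_{g_t}\,dm_t\,dt.
\end{equation*}

\bigskip

It remains to prove the corollary. The idea is that every solution satisfies the scheme up to a small error.

\begin{proof}[Proof of Corollary \ref{cor_main}]
Let $u$ be any solution with initial condition $u_0$. Extend $u$ by $u_0$, and $F(t)=\Delta_tu(t)$ by zero, to negative times. By continuity of translations in $L^2$, the functions
\begin{equation*}
r^h(t)=F(t)-\frac1h\int_{t-h}^tF(s)\,ds=\Delta_tu(t)-\frac{u(t)-u(t-h)}{h}
\end{equation*}
tend to zero in $L^2H^{-1}$. The difference $z^h=u^h-u$ vanishes for $t\leq0$, and by \eqref{scheme} it satisfies
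\begin{equation*}
\frac{z^h(t)-z^h(t-h)}{h}=\Delta_tz^h(t)+r^h(t)\qquad\textrm{for almost every } t\in(0,T).
\end{equation*}
Define $E$ and $D$ by \eqref{def_ED} with $z^h$ in place of $u^h$. Pairing with $2e^{-C_0t}\rho_tz^h(t)$ gives \eqref{one_step} with the extra term $Ch\|r^h(t)\|_{H^{-1}}\|z^h(t)\|_{H^1}$ on the right, where $C$ is independent of $h$ and $t$. Integrating, we obtain for all $t\in[0,T]$ that
\begin{equation*}
\frac1h\int_{t-h}^tE\,ds+2\int_0^tD\,ds\leq\eps_h:=C\|r^h\|_{L^2H^{-1}}\|z^h\|_{L^2H^1}.
\end{equation*}
Since $z^h$ is bounded in $L^2H^1$, we have $\eps_h\to0$. Taking $t=h,2h,\ldots,Nh$ gives $\int_0^TE\leq T\eps_h$ and $2\int_0^TD\leq\eps_h$. Hence $u^h\to u$ strongly in $L^2H^1$. As the scheme does not depend on the choice of $u$, this also proves uniqueness.

Finally, by linearity \eqref{est_L2} applies to $u^h-v^h$. Along a subsequence, $u^h(t)-v^h(t)\to u(t)-v(t)$ in $L^2$ for almost every $t$. This gives \eqref{est_contr} for almost every $t$, and by continuity for all $t$.
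\end{proof}

\bigskip

\end{document}
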